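# Gorenstein LS algebras over arbitrary posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirivì characterized the Gorenstein complex LS algebras over a totally ordered set, and deduced that only finitely many bond sequences occur in each dimension. We characterize the Gorenstein LS domains over every poset with bonds and every field. We also determine the posets with bonds over which all LS algebras are Gorenstein. The main tool is a Hochster formula for the local cohomology of an arbitrary LS algebra. For totally ordered sets we replace finiteness by sharp bounds that depend only on the regularity. Finally, we extend Chirivì's invariant ring theorem and strengthen his Koszul theorem.

## 1. Introduction

### Definitions

Let $K$ be a field. Let $S$ be a finite graded poset of length $N\ge1$, with least element $\hat0$ and greatest element $\hat1$. Write $\mu$ for its Möbius function, $\Delta$ for its order complex and $K[\Delta]$ for the Stanley–Reisner ring.

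*Bonds* are positive integers $b(\sigma,\tau)$ attached to the covers of $S$, such that their gcd along a saturated chain from $\sigma$ to $\tau$ depends only on $\sigma<\tau$. This gcd is also written $b(\sigma,\tau)$. Let $M_\sigma$ be the lcm of the bonds of the covers involving $\sigma$.

Let $(e_\sigma)$ be the standard basis of $\mathbb Q^S$, and put $\deg a=\sum_\sigma a(\sigma)$. For a chain $F=\{\sigma_0<\dots<\sigma_m\}$ put
$$L(F)=\Big\{a\in\mathbb Q^F:\ \deg a\in\mathbb Z,\quad b(\sigma_{j-1},\sigma_j)\sum_{i<j}a(\sigma_i)\in\mathbb Z\ \ (1\le j\le m)\Big\}.$$
This lattice is generated by the $e_{\sigma_j}$ and the vectors $(e_{\sigma_{j-1}}-e_{\sigma_j})/b(\sigma_{j-1},\sigma_j)$. The gcd condition gives
$$L(F)\cap\mathbb Q^{F'}=L(F')\qquad\text{for }F'\subseteq F.\tag{1}$$

An *LS path* is a nonnegative element of some $L(F)$. Write $\mathrm{LS}_r$ for the set of LS paths of degree $r$. Cutting $\pi\in\mathrm{LS}_r$ into consecutive pieces of mass one gives its *canonical form* $\pi=\pi_1+\dots+\pi_r$, where $\pi_i\in\mathrm{LS}_1$ and $\max\operatorname{supp}\pi_i\le\min\operatorname{supp}\pi_{i+1}$. Put $\operatorname{top}(\pi)=\pi_r$.

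Write $a\trianglelefteq a'$ if $a=a'$, or if in every linear extension of $S$ the last $\sigma$ with $a(\sigma)\ne a'(\sigma)$ satisfies $a(\sigma)<a'(\sigma)$.

An *LS algebra* [C1, C2] is a commutative graded $K$-algebra $A$ with elements $f_\pi\in A_1$, for $\pi\in\mathrm{LS}_1$, satisfying two conditions.

* The *standard monomials* $f_\pi=f_{\pi_1}\cdots f_{\pi_r}$, one for each LS path in canonical form, are a basis of $A$.
* For $\pi,\pi'\in\mathrm{LS}_1$ we have $f_\pi f_{\pi'}=\sum_{\pi+\pi'\trianglelefteq\rho}c_\rho f_\rho$, with $c_{\pi+\pi'}=1$ if $\pi+\pi'$ is supported on a chain.

The *discrete* LS algebra $D$ has basis $x^\pi$. In it, $x^\pi x^{\pi'}=x^{\pi+\pi'}$ if $\pi+\pi'$ is supported on a chain, and $x^\pi x^{\pi'}=0$ otherwise. Homogeneous coordinate rings of Schubert varieties are LS domains [C1].

### Previous results

Chirivì [C2] proved that every LS algebra is Koszul. For $S$ a chain and $K=\mathbb C$ he proved three further results.

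* $D$ is the invariant ring of a finite abelian group without pseudo-reflections.
* $A$ is Gorenstein if and only if $\sum_\sigma e_\sigma/M_\sigma$ is an LS path. (This is the formulation of [CCFL, Theorem 5.2].)
* For each $N$, only finitely many bond sequences satisfy this condition.

Over a chain, $D$ is the Ehrhart ring of a lecture hall simplex. Chirivì, Costa Cesari, Fang and Littelmann [CCFL] recently treated these results in that setting. See [KO] for another Gorenstein criterion for these simplices.

For general $S$, it is recorded in [C2] that $A$ is Cohen–Macaulay exactly when $K[\Delta]$ is. The Gorenstein property of $D$ is known to be sufficient for that of $A$ [C2, CFL2].

Three general results are also relevant. Stanley [St] showed that a Cohen–Macaulay graded domain is Gorenstein if and only if its Hilbert series is symmetric. Toric face rings of fans have a Hochster formula and a Gorenstein criterion [BBR, IR]; these apply to $D$ when all the $L(F)$ are cut out of one lattice. When all bonds are $1$, Conca and Varbaro [CV] showed that the local cohomology modules of $A$ and $D$ have the same Hilbert functions.

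### New results

For a chain $F=\{\sigma_0<\dots<\sigma_m\}$, let $V(F)=\prod_j b(\sigma_{j-1},\sigma_j)$, and let $\nu(F)$ be the number of maximal chains containing $F$. Summing over chains, define
$$v=\sum_{|C|=N+1}V(C),\qquad \kappa=\frac1v\sum_{|F|=N}\big(2-\nu(F)\big)V(F).$$
Call an LS path *essential* if its support has the form $\hat0=\sigma_0<\dots<\sigma_m=\hat1$ with $\mu(\sigma_{j-1},\sigma_j)\neq0$ for all $j$. Let $Y$ be the set of elements comparable to every element of $S$, and put
$$\gamma=\sum_{\sigma\in Y}e_\sigma/M_\sigma .$$

**Theorem A.** *Let $(S,b)$ and $K$ be arbitrary.*

1. *An LS algebra that is a domain is Gorenstein if and only if $\Delta$ is Cohen–Macaulay over $K$ and there is an essential LS path of degree $\kappa$. These conditions are necessary even if the algebra is not a domain.*
2. *The following are equivalent:*
   * *(a) every LS algebra over $(S,b)$ is Gorenstein;*
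   * *(b) $D$ is Gorenstein;*
   * *(c) $K[\Delta]$ is Gorenstein and $\gamma$ is an LS path.*

Over a chain, every LS algebra is a domain, "essential" means "of full support", and $\kappa=\sum_\sigma 1/M_\sigma$. Both parts then reduce to Chirivì's criterion. In general the two criteria differ (Example 1). Consequently no condition on $(S,b,K)$ alone can decide the Gorenstein property of each individual LS algebra.

**Theorem B.** *For every LS algebra $A$, the modules $H^i_{\mathfrak m}(A)$ vanish in positive degrees, and for $r\geq0$,*
$$\dim_K H^i_{\mathfrak m}(A)_{-r}=\sum_{\pi\in\mathrm{LS}_r}\dim_K\widetilde H^{\,i-|\operatorname{supp}\pi|-1}(\operatorname{lk}_\Delta\operatorname{supp}\pi;K).$$
*In particular $\operatorname{depth}A=\operatorname{depth}K[\Delta]$. If $\Delta$ is Cohen–Macaulay and $k$ is the least degree of an essential path, then $A$ has $a$-invariant $-k$ and Castelnuovo–Mumford regularity $N+1-k$.*

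Put $q_k=1$ for $k\le0$, and $q_{k+1}=q_{k-1}(q_k+1)$ for $k\ge0$. Thus $q_1,q_2,\ldots=2,3,8,27,224,\ldots$ (OEIS A006277). Put $B_n=2q_{n-2}q_{n-1}$.

**Theorem C.** *Let $A$ be a Gorenstein LS algebra over a chain with bonds $s_1,\dots,s_N$. Suppose that $n\ge3$ and $\operatorname{reg}A\le n$, which holds in particular if $N\le n$. Then*
$$\max_j s_j\le B_n,\qquad s_1\cdots s_N\le B_n\,q_1\cdots q_{n-1}.$$
*Both bounds are attained by the sequence of length $n$*
$$(q_1,q_3,q_5,\dots,B_n,\dots,q_6,q_4,q_2),\tag{2}$$
*which uses each of $q_1,\dots,q_{n-1}$ once. For $n\ge4$ it is the only sequence attaining the second bound, up to reversal and appending $1$'s at the ends.*

The product $s_1\cdots s_N$ is the multiplicity of $A$, and also the normalized volume of the lecture hall simplex. For $n=3,4,5$ the maxima are $72$, $2304$ and $559872$. Their logarithms grow like $((1+\sqrt5)/2)^n$. By comparison, Nill's sharp volume bounds for all reflexive $n$-simplices [N] are $72$, $3528$ and $6523272$, with logarithms growing like $2^n$.

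Section 6 contains two further results. Theorem D determines exactly when the invariant ring theorem extends to a general poset. Theorem E shows that every LS algebra has a Koszul filtration.

## 2. The degeneration and the discrete algebra

We need the degeneration of [C1] with control of the coefficients. Choose a linear form $w$ on $\mathbb Q^S$, integral on LS paths, whose values $w(e_\sigma)$ grow rapidly along a linear extension. Then $w(\rho)>w(\pi+\pi')$ whenever $\pi,\pi'\in\mathrm{LS}_1$ and $f_\rho$ occurs in $f_\pi f_{\pi'}$ with $\rho\ne\pi+\pi'$. Let $R\subseteq K$ be the subring generated by the finitely many coefficients $c_\rho$.

**Lemma 1.** *Let $\pi_1,\dots,\pi_r\in\mathrm{LS}_1$ have sum $a$. Modulo the $R$-span of the $f_\rho$ with $w(\rho)>w(a)$, the product $f_{\pi_1}\cdots f_{\pi_r}$ equals $f_a$ if $\operatorname{supp}a$ is a chain, and $0$ otherwise.*

*Proof.* By descending induction on the weight, we may work modulo all degree $r$ monomials of larger weight. If $\operatorname{supp}a$ is not a chain, some $\pi_i+\pi_j$ is not supported on a chain, and straightening that pair gives $0$.

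Otherwise we may replace any two factors by the canonical form of their sum. We have $\operatorname{top}(\alpha+\beta)=\operatorname{top}(\operatorname{top}(\alpha)+\beta)$, so $r-1$ replacements make one factor equal to $\operatorname{top}(a)$. Repeat with the remaining factors. ∎

It follows that
$$\mathcal A=\bigoplus_\pi K[t]\,t^{-w(\pi)}f_\pi\subseteq A[t,t^{-1}]$$
is a standard graded $K[t]$-algebra, with $\deg t=0$. It is free over $K[t]$, and
$$\mathcal A/t\mathcal A=D,\qquad \mathcal A[t^{-1}]=A[t,t^{-1}].$$

The ring $D$ is $\mathbb Q^S$-graded. Let $\omega_D$ be the graded dual of $H^{N+1}_{\mathfrak m}(D)$. The next lemma follows Hochster's computation; compare [BH, Chapter 5] and [BBR, IR].

**Lemma 2.** *The space $H^i_{\mathfrak m}(D)_a$ vanishes unless $a=-\pi$ for an LS path $\pi$, and*
$$H^i_{\mathfrak m}(D)_{-\pi}\cong\widetilde H^{\,i-|\operatorname{supp}\pi|-1}(\operatorname{lk}\operatorname{supp}\pi;K).$$
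*Thus $(\omega_D)_\pi$ is the space of top-dimensional cycles of this link. Up to orientation signs, we regard them as functions on the maximal chains containing $\operatorname{supp}\pi$. Multiplication by $x^\rho$ restricts such a function to the maximal chains that also contain $\operatorname{supp}\rho$.*

*Proof.* Some power of each $x^\pi$ is a monomial in the $x^{e_\sigma}$. So the Čech complex on the $x^{e_\sigma}$ computes local cohomology.

By (1), the localization of $D$ at $\prod_{\sigma\in F}x^{e_\sigma}$ has as a basis those $x^a$ for which $F\cup\operatorname{supp}a$ is a chain, $a\in L(\operatorname{supp}a)$, and $a\geq0$ outside $F$. The lattice condition does not involve $F$.

Fix $a$ satisfying the lattice condition, and let $a_+$ and $a_-$ be the sets on which it is positive and negative. The degree $a$ part of the complex has a basis indexed by the sets $F\supseteq a_-$ with $F\cup a_+\in\Delta$.

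If $\sigma\in a_+$, this family is closed under adding and removing $\sigma$, so the complex is acyclic. If $a_+=\emptyset$, it is the augmented cochain complex of $\operatorname{lk}a_-$, shifted by $|a_-|+1$.

Finally, multiplication by $x^\rho$ from degree $-\pi-\rho$ to degree $-\pi$ sends each basis vector to the one indexed by the same $F$. Its transpose is restriction. ∎

## 3. Proof of Theorem B

We show that $H^i_{\mathfrak m}(A)$ and $H^i_{\mathfrak m}(D)$ have the same Hilbert function. The strategy is that of [CV], using the Frobenius argument of [Ma] and [DDM].

**Characteristic $p>0$.** After extending scalars, assume that $K$ is perfect. Define an additive map $\varphi:D\to D$ by
$$\varphi(cx^\pi)=\begin{cases}c^{1/p}x^{\pi/p}&\text{if }\pi/p\text{ is an LS path},\\0&\text{otherwise.}\end{cases}$$
Then $\varphi(1)=1$, and (1) gives $\varphi(fg^p)=\varphi(f)g$. So $\varphi$ acts on the Čech complex and on $H=H^i_{\mathfrak m}(D)$. If $\Phi$ denotes the Frobenius action on $H$, then $\varphi(f\,\Phi\eta)=\varphi(f)\eta$.

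Let $\eta\in H$. Since $H$ is Artinian, the submodules generated by $\{\Phi^l\eta:l\ge j\}$ stabilize. So for some $j$ there is a relation $\Phi^j\eta=\sum_{l>j}g_l\Phi^l\eta$. Applying $\varphi^j$ gives
$$\eta=\sum_{l>j}\varphi^j(g_l)\,\Phi^{l-j}\eta .$$
Hence $\Phi(H)$ generates $H$. By iteration, so does $\Phi^m(H)$ for every $m$.

Put $\ell=p^m$. The $\ell$-th power map of $D$ factors as $\mathcal A/t\to\mathcal A/t^\ell\to\mathcal A/t$. Write $H^i$ for local cohomology with respect to $\mathcal A_+$. The image of
$$\operatorname{res}:H^i(\mathcal A/t^\ell)\longrightarrow H^i(D)$$
is a submodule containing $\Phi^m(H)$, so $\operatorname{res}$ is surjective.

Let $\delta_\ell$ be the connecting map of the sequence $0\to\mathcal A\xrightarrow{t^\ell}\mathcal A\to\mathcal A/t^\ell\to0$. Naturality gives
$$\delta_1\circ\operatorname{res}=t^{\ell-1}\delta_\ell .$$
Each graded piece of $H^{i+1}(\mathcal A)$ is a finitely generated $K[t]$-module, and $\delta_\ell$ takes values in its $t$-power torsion. In any fixed degree the right side therefore vanishes for large $\ell$. Hence $\delta_1=0$.

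So $t$ is a nonzerodivisor on every $H^i(\mathcal A)$, and $H^i(D)=H^i(\mathcal A)/tH^i(\mathcal A)$. Thus $\dim_K H^i(D)_j$ is the rank of $H^i(\mathcal A)_j$. Inverting $t$ shows that this rank is $\dim_K H^i_{\mathfrak m}(A)_j$.

**Characteristic $0$.** By Lemma 1, $A_R=\bigoplus_\pi Rf_\pi$ is an $R$-algebra. It is a quotient of a polynomial ring $P$ over $R$. After inverting a nonzero element of $R$, we may assume that $R$ is regular and, by generic freeness, that all $\operatorname{Ext}^j_P(A_R,P)$ are $R$-free. Since $A_R$ is also $R$-free, these modules then commute with base change. We also invert the primes dividing the torsion in the integral homology of the links of $\Delta$.

Let $K'$ be the residue field of a maximal ideal of $R$. It is finite, and $A_R\otimes_R K'$ is an LS algebra over $(S,b)$. By local duality, its local cohomology modules have the same Hilbert functions as those of $A$. The links have the same Betti numbers over $K$ and $K'$. So the formula follows from the previous case and Lemma 2.

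**Consequences.** Every chain is the support of an LS path. Comparison with Hochster's formula for $K[\Delta]$ gives the equality of depths.

Suppose now that $\Delta$ is Cohen–Macaulay. If $F$ omits $\hat0$ or $\hat1$, its link is a cone. If $F=\{\hat0=\sigma_0<\dots<\sigma_m=\hat1\}$, its link is the join of the open intervals $(\sigma_{j-1},\sigma_j)$. By Reisner's criterion and Hall's formula for $\mu$, the top homology of this link has dimension $\prod_j|\mu(\sigma_{j-1},\sigma_j)|$. Therefore
$$(\omega_A)_r\ne0\iff\text{there is an essential path of degree }r.\tag{3}$$
Since $\dim A=\dim D=N+1$, this gives the $a$-invariant and the regularity. ∎

## 4. Proof of Theorem A

### Part 1

We first compute two coefficients of the Hilbert polynomial $P_A$. Fix a chain $F=\{\sigma_0<\dots<\sigma_m\}$ and put $b_j=b(\sigma_{j-1},\sigma_j)$. In the coordinates $\lambda_j=b_j\sum_{i<j}\pi(\sigma_i)$, the degree $r$ paths with support exactly $F$ are the interior lattice points of the $r$-th dilate of
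$$\{0\le\lambda_1/b_1\le\dots\le\lambda_m/b_m\le1\}.$$
This simplex has normalized volume $V(F)$. By (1), its faces are the corresponding simplices of the subchains of $F$.

By Ehrhart's formula for the two leading coefficients, a maximal chain $C$ contributes
$$V(C)\frac{r^N}{N!}-\frac12\sum_{F\subset C,\ |F|=N}V(F)\frac{r^{N-1}}{(N-1)!}+O(r^{N-2}).$$
A chain $F$ with $N$ elements contributes $V(F)r^{N-1}/(N-1)!+O(r^{N-2})$. Shorter chains contribute $O(r^{N-2})$. Summing,
$$P_A(r)=v\frac{r^N}{N!}+\frac{v\kappa}2\frac{r^{N-1}}{(N-1)!}+O(r^{N-2}).$$

By Theorem B, either side of the asserted equivalence implies that both $A$ and $\Delta$ are Cohen–Macaulay, so we assume this. Then $\omega_A$ has Hilbert polynomial $(-1)^NP_A(-r)$. For every integer $k$,
$$P_{\omega_A}(r)-P_A(r-k)=v(k-\kappa)\frac{r^{N-1}}{(N-1)!}+O(r^{N-2}).\tag{4}$$

If $A$ is Gorenstein, then $\omega_A\cong A(-k)$ for some $k$. By (4), $k=\kappa$. By (3), there is an essential path of degree $\kappa$. This direction does not use that $A$ is a domain.

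For the converse we adapt Stanley's argument [St]. Suppose that $A$ is a domain and that an essential path of degree $\kappa$ exists. By (3), $(\omega_A)_\kappa\ne0$. Since $\omega_A$ is torsion-free, there is an exact sequence
$$0\to A(-\kappa)\to\omega_A\to Q\to0 .$$
Suppose $Q\neq0$. By (4), $\dim Q\le N-1$. Since $A$ and $\omega_A$ have depth $N+1$, we also have $\operatorname{depth}Q\ge N$. This is impossible, so $Q=0$ and $A$ is Gorenstein.

### Part 2

Clearly (a) implies (b). By semicontinuity in the flat family $\mathcal A$, the Betti numbers of $A$ over the polynomial ring are at most those of $D$. The two rings have the same codimension, so (b) implies (a).

For the remaining implications we use the criterion of Hochster and Stanley [BH, Chapter 5]. It says that $K[\Delta]$ is Gorenstein if and only if $\Delta$ is Cohen–Macaulay and $\operatorname{lk}F$ has one-dimensional top homology for every chain $F\supseteq Y$. If $F\not\supseteq Y$, then $\operatorname{lk}F$ is a cone. So $(\omega_D)_\pi\neq0$ forces $\operatorname{supp}\pi\supseteq Y$.

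**(c) ⇒ (b).** By Theorem B, $D$ is Cohen–Macaulay. Let $c$ span $(\omega_D)_\gamma$. Every chain with $N$ elements that contains $Y$ lies in exactly two maximal chains, and on these the cycle $c$ takes equal values up to sign. A Cohen–Macaulay complex is connected through faces of codimension one, so $c$ is nonzero on every maximal chain. By Lemma 2, $x^\rho c\neq0$ for every LS path $\rho$.

Suppose $(\omega_D)_\pi\neq0$. Then $\operatorname{supp}\pi\supseteq Y$, and this space is one-dimensional. Since $M_\sigma\pi(\sigma)\in\mathbb Z$ for all $\sigma$, we have $\pi\ge\gamma$ coordinatewise. So $\pi-\gamma$ is an LS path, and $x^{\pi-\gamma}c$ spans $(\omega_D)_\pi$. Hence $\omega_D$ is cyclic.

**(b) ⇒ (c).** By Theorem B, $\Delta$ is Cohen–Macaulay. The module $\omega_D$ is free on a homogeneous element $c$, whose degree $\gamma'$ is an LS path. Since $x^{e_\sigma}c\ne0$, the set $\operatorname{supp}\gamma'\cup\{\sigma\}$ is a chain for every $\sigma\in S$. So $\operatorname{supp}\gamma'\subseteq Y$, and therefore $\operatorname{supp}\gamma'=Y$.

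For a chain $F\supseteq Y$, the component of $\omega_D$ of degree $\gamma'+\sum_{\sigma\in F}e_\sigma$ is one-dimensional. By Lemma 2, $K[\Delta]$ is Gorenstein. It follows that every LS path $\pi$ whose support contains $Y$ has $(\omega_D)_\pi\neq0$, and hence satisfies $\pi\ge\gamma'$.

Fix $\sigma\in Y$ and a maximal chain $C$. The $\sigma$-coordinates of the elements of $L(C)$ form the group $\frac1m\mathbb Z$, where $m$ is the lcm of the bonds of $C$ at $\sigma$. Since $\mathbb Z^C\subseteq L(C)$, some LS path with support $C$ has $\sigma$-coordinate $1/m$. Thus $0<\gamma'(\sigma)\le1/m$. As $\gamma'\in L(C)$, we get $\gamma'(\sigma)=1/m$.

So $m$ does not depend on $C$. Every cover lies in a maximal chain, so $m=M_\sigma$. Hence $\gamma=\gamma'$ is an LS path. ∎

**Example 1.** Embed the Schubert surface $X(s_1s_2)\subset SL_3/B$ by the weight $\omega_1+2\omega_2$. Its poset is a diamond whose two maximal chains have bonds $(1,2)$ and $(2,3)$. Thus $v=8$ and $\kappa=(1+2+2+3)/8=1$. The path $\frac12e_{\hat0}+\frac16e_{s_2}+\frac13e_{\hat1}$ is essential, so the coordinate ring is Gorenstein. But $\gamma=\frac12e_{\hat0}+\frac16e_{\hat1}$ is not an LS path, so $D$ is not Gorenstein.

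**Example 2.** Embed $G/B$ by a regular dominant weight $\lambda$. The open Bruhat interval $(\hat0,\hat1)$ is a sphere [BW], so $K[\Delta]$ is Gorenstein and $Y=\{\hat0,\hat1\}$. Hence $\gamma=(e_{\hat0}+e_{\hat1})/M$, where $M=\operatorname{lcm}_i\langle\lambda,\alpha_i^\vee\rangle$. This is an LS path exactly when $M=1$, or when $M=2$ and all bonds are even. So the semi-toric degeneration $D$ is Gorenstein exactly for $\lambda=\sum_i\omega_i$ and $\lambda=2\sum_i\omega_i$.

## 5. Proof of Theorem C

The proof is modelled on work on the Sylvester sequence [So, AKN]. The new ingredient is inequality (5), which involves only two factors.

### Setup

Put $s_0=s_{N+1}=1$ and $M_i=\operatorname{lcm}(s_i,s_{i+1})$ for $0\le i\le N$. Put $t_j=\sum_{i<j}1/M_i$. By Theorem A, the Gorenstein condition says that $s_jt_j\in\mathbb Z$ for $0\le j\le N+1$. In that case $d=t_{N+1}$ is a positive integer, and $\operatorname{reg}A=N+1-d$ by Theorem B.

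Appending a bond $1$ preserves the condition and raises both $N$ and $d$ by one. So we may assume that $u:=n+1-N\le0$. We may also assume that some bond exceeds $1$.

List the $N+1$ *gaps* $t_{i+1}-t_i=1/M_i$ in decreasing order as $x_u\ge\dots\ge x_{n+1}$, and put
$$T_k=x_{k+1}+\dots+x_{n+1}.$$
Put $g_k=1/q_k$. Put $G_k=1-k$ for $k\le0$, and $G_k=g_{k-1}g_k$ for $k\ge0$. The recurrence gives
$$G_{k-1}-G_k=g_k\ \text{ for all }k,\qquad G_{k-1}=(1+q_{k-1})G_k\ \text{ for }k\ge1.$$

### Step 1: a product inequality

We claim that
$$T_k\ge x_{k-1}x_k\qquad(1\le k\le n).\tag{5}$$
Remove from $[0,d]$ the intervals corresponding to the gaps $x_u,\dots,x_k$. Let $[t_i,t_j]$ be a maximal run of consecutive remaining intervals. Each of $s_i,s_j$ either equals $1$ or divides the reciprocal of the adjacent removed gap. If there are removed gaps at both ends, they are distinct. Hence $s_is_j\le1/(x_{k-1}x_k)$. Since $t_j-t_i$ is a positive multiple of $1/(s_is_j)$, (5) follows.

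### Step 2: the tails

We prove by induction that
$$T_k\ge G_k\qquad(u-1\le k\le n).\tag{6}$$
First, $T_{u-1}=d\ge N+1-n=G_{u-1}$. If $x_k\le g_k$, which is automatic for $k\le0$, then $T_k=T_{k-1}-x_k\ge G_k$. If $k\geq1$ and $x_{k-1}x_k\ge g_{k-1}g_k$, use (5).

In the remaining case $x_{k-1}x_k<g_{k-1}g_k$ and $g_k<x_k\le x_{k-1}<g_{k-1}$. From $(g_{k-1}-x_k)(x_k-g_k)>0$ we get
$$x_k(g_{k-1}+g_k)>g_{k-1}g_k+x_k^2>x_k(x_{k-1}+x_k).$$
Therefore $T_k=T_{k-2}-x_{k-1}-x_k>G_{k-2}-g_{k-1}-g_k=G_k$. This proves (6).

Put $T=T_{n-1}=x_n+x_{n+1}$. Each bond divides two of the $M_i$, so
$$s_j\le1/x_n\le2/T\le2/G_{n-1}=B_n.$$
This is the first bound. Since some bond exceeds $1$, it also shows that $T\le1$.

### Step 3: the product of the bonds

Let $1/M_m$ be the gap $x_{n+1}$. Use $s_j\mid M_{j-1}$ for $j\le m$ and $s_j\mid M_j$ for $j>m$. This gives
$$s_1\cdots s_N\le\frac1{x_u\cdots x_n}\le\frac2{x_u\cdots x_{n-1}T}.\tag{7}$$
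Consider the vectors
$$y=(x_u,\dots,x_{n-1},T),\qquad h=(g_u,\dots,g_{n-1},G_{n-1}).$$
We claim that, for every $j$, the sum of the $j$ smallest entries of $y$ is at least the corresponding sum for $h$.

For the full sums this is (6). For $u\le k\le n-1$, the $n-k$ smallest entries of $h$ have sum $G_k$. Those of $y$ have sum $\min(T_k,U_k)$, where
$$U_k=x_k+\dots+x_{n-1}=T_{k-1}-T.$$
By (6), it remains to show that $U_k\ge G_k$. For $k\le0$ we have $U_k\ge G_{k-1}-1=G_k$. For $k\geq1$ we have $T\le2x_{n-1}\le2U_k/(n-k)$, so
$$\Big(1+\frac2{n-k}\Big)U_k\ge T_{k-1}\ge(1+q_{k-1})G_k.\tag{8}$$
Since $n\ge3$, we have $q_{k-1}(n-k)\ge2$. The claim follows.

Now sort $y$ and $h$ increasingly. The partial sums of $h_i-y_i$ are nonpositive, and the numbers $1/y_i$ are positive and decreasing. Summation by parts gives
$$\sum_i\log(h_i/y_i)\le\sum_i(h_i-y_i)/y_i\le0 .$$
So $\prod y_i\ge\prod h_i$, with equality only if the sorted vectors coincide. Together with (7), this is the second bound.

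### Step 4: sharpness and uniqueness

We have $q_k\mid q_{k+2}$, and both $q_{n-2}$ and $q_{n-1}$ divide $B_n$. So for the sequence (2), the $M_i$ are $q_1,q_3,\dots,B_n,B_n,\dots,q_4,q_2$. Their reciprocals have sum $g_1+\dots+g_{n-1}+G_{n-1}=1$.

Up to and including the position of $B_n$, the denominators of the terms of $t_j$ divide $s_j$. After that position, the same holds for the terms of $1-t_j$. So (2) is Gorenstein of regularity $n$, and it attains both bounds.

Suppose that $n\ge4$ and that the second bound is attained. Then $y$ is a rearrangement of $h$. As $q_{n-2}>2$, inequality (8) gives $x_{n-1}=U_{n-1}>G_{n-1}$. Hence $T=G_{n-1}$, and $x_k=g_k$ for $k<n$.

Equality in (7) gives $1/x_n=B_n$. It also gives $s_j=M_{j-1}$ for $j\le m$ and $s_j=M_j$ for $j>m$. So the bonds are $q_1,\dots,q_{n-1},B_n$ together with some $1$'s, and
$$s_1\mid s_2\mid\dots\mid s_m,\qquad s_N\mid s_{N-1}\mid\dots\mid s_{m+1}.$$
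By the recurrence, consecutive $q_k$ are coprime. So $q_1,\dots,q_{n-1}$ alternate between these two divisibility chains. Finally $B_n$, being the largest bond, is $s_m$ or $s_{m+1}$. This gives (2), up to reversal and $1$'s at the ends. ∎

## 6. Invariant rings and Koszul filtrations

### Invariant rings

Let $K=\mathbb C$, and embed $D$ in $\mathbb C[\Delta]$ by $x^\pi\mapsto\prod_\sigma z_\sigma^{M_\sigma\pi(\sigma)}$. Let $\Gamma$ be the group of all diagonal transformations of the variables $z_\sigma$ that fix $D$ pointwise.

**Theorem D.** *The group $\Gamma$ is finite abelian and contains no pseudo-reflection. Moreover, $D=\mathbb C[\Delta]^\Gamma$ if and only if the following holds for every prime power $\ell$:*

$(*)$ *if $\sigma<\tau$ are joined in the undirected Hasse diagram by a path whose bonds are all divisible by $\ell$, then $\ell\mid b(\sigma,\tau)$.*

For a chain, $(*)$ is automatic and $\mathbb C[\Delta]$ is a polynomial ring. This recovers Chirivì's theorem.

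*Proof.* The lattice $\Lambda$ generated by all LS paths is generated by the $e_\sigma$ and the vectors $(e_\sigma-e_\tau)/b(\sigma,\tau)$ for covers $\sigma<\tau$. The group $\Gamma$ is the character group of the finite group $\big(\bigoplus_\sigma\frac1{M_\sigma}\mathbb Z\big)/\Lambda$. Since $\Lambda$ projects onto each factor $\frac1{M_\sigma}\mathbb Z$, there is no pseudo-reflection.

The invariant monomials of $\mathbb C[\Delta]$ correspond to the nonnegative elements of $\Lambda$ supported on chains. We must decide when all of these are LS paths.

Suppose they are, and let $\sigma<\tau$ be joined as in $(*)$. Then $e_\tau+(e_\sigma-e_\tau)/\ell$ lies in $\Lambda$, so it is an LS path. Hence $\ell\mid b(\sigma,\tau)$.

Conversely, assume $(*)$. Let $a\in\Lambda$ be supported on a maximal chain $C$, and let $\sigma<\tau$ be a cover in $C$ with bond $\beta$. Given a prime $p$, let $\ell$ be the least power of $p$ not dividing $\beta$. Let $X$ be the set of elements joined to $C_{\le\sigma}$ by a path, possibly of length zero, whose bonds are all divisible by $\ell$. By $(*)$, $X\cap C=C_{\le\sigma}$.

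No edge leaving $X$ has bond divisible by $\ell$. So the linear form $a'\mapsto\beta\sum_{\eta\in X}a'(\eta)$ is $p$-integral on the generators of $\Lambda$. Thus $\beta\sum_{\eta\le\sigma}a(\eta)$ is $p$-integral for every $p$, and so is an integer. Since also $\deg a\in\mathbb Z$, we have $a\in L(C)$. ∎

### Koszul filtrations

A *Koszul filtration* [CTV] is a family of ideals generated by linear forms, containing $0$ and $\mathfrak m$, with the following property. Every nonzero member $I$ properly contains a member $J$ such that $I/J$ is cyclic and $J:I$ is a member. By [CTV], $A/I$ then has a linear $A$-free resolution for every member $I$.

Having a Koszul filtration is stronger than being Koszul. It does not follow from the existence of a quadratic Gröbner basis [BNTW].

**Theorem E.** *In every LS algebra, the ideals $I_U=(f_\pi:\pi\in U)$, where $U$ runs over the upper sets of $(\mathrm{LS}_1,\trianglelefteq)$, form a Koszul filtration.*

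For Hibi rings this is due to Ene, Herzog and Hibi [EHH].

*Proof.* Write $\max\pi$ and $\min\pi$ for the extreme elements of $\operatorname{supp}\pi$. We use two facts about $\pi,\pi'\in\mathrm{LS}_1$, which also appear in [CFL1].

(i) *If $\pi\trianglelefteq\pi'$, then $\max\pi\le\max\pi'$.* To see this, use a linear extension that begins with $S_{\le\max\pi'}$.

(ii) *If $\pi+\pi'\trianglelefteq\rho$ and $\rho=\rho_1+\rho_2$ is in canonical form, then $\pi\trianglelefteq\rho_2$.* Otherwise, in some linear extension, the last $\tau$ at which $\pi$ and $\rho_2$ differ has $\pi(\tau)>\rho_2(\tau)$. Then $\rho_2$ has mass less than $1$ on the final segment beginning at $\tau$, so $\rho_1$ vanishes there. On that segment $\pi+\pi'\ge\rho$, with strict inequality at $\tau$. This is a contradiction.

If $\pi=\rho_2$ in (ii), then $\pi'\trianglelefteq\rho_1$, and (i) gives $\max\pi'\le\min\pi$. Consequently,
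$$\max\pi'\not\le\min\pi\ \Longrightarrow\ f_{\pi'}f_\pi\in(f_\eta:\eta\in\mathrm{LS}_1,\ \pi\trianglelefteq\eta,\ \eta\ne\pi).\tag{9}$$

Let $U$ be a nonempty upper set and let $\pi$ be minimal in $U$. Put $U'=U\setminus\{\pi\}$ and
$$U''=\{\pi'\in\mathrm{LS}_1:\max\pi'\not\le\min\pi\}.$$
Both are upper sets, the second by (i). Every standard monomial $f_\rho$ is of exactly one of two types.

* $\operatorname{supp}\rho\subseteq S_{\le\min\pi}$. Then $f_\rho f_\pi=f_{\rho+\pi}$ is standard, with top $\pi$.
* $\operatorname{top}(\rho)\in U''$. Then $f_\rho f_\pi\in I_{U'}$ by (9).

Induction on $|U|$ now shows that every $I_U$ is spanned by the standard monomials with top in $U$. The same dichotomy then gives $I_{U'}:f_\pi=I_{U''}$. ∎
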